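# Virtual centers of shell components: existence, exact count and shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Keen proved that, in slices of generalized Nevanlinna functions, every virtual cycle parameter lies on the boundary of a shell component. We turn this into a classification. First, if ∞ is not an asymptotic value and the other singular orbits are bounded, the deformation that sends the multiplier of a shell cycle of period at least two to zero always converges. For these maps, this proves the finiteness of virtual centers conjectured by Fagella and Keen. Second, we find all attracting cycles near a regular virtual cycle that have its period and pass through a given tract. This requires no finite type hypothesis. Together, the two results give the exact number of shell components at each virtual center and their opening angles.

## 1. Introduction

Write $\mathbb H=\{\operatorname{Re}w>0\}$. A *shell cycle* of a transcendental meromorphic map is an attracting cycle whose basin contains exactly one singular value $v$, where $v$ is not a critical value.

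Consider a family $f_\lambda$ with a marked asymptotic value $v(\lambda)$. A *shell component* is a component of the set of parameters for which $v(\lambda)$ is attracted to a shell cycle. A *virtual center* is a boundary point at which the multiplier tends to $0$. A *virtual cycle parameter of order $n$* is a solution of $f_\lambda^{n-1}(v(\lambda))=\infty$.

### Known results

- Fagella and Keen [FK] proved that finite virtual centers are virtual cycle parameters. When ∞ is not an asymptotic value, they conjectured that shell components of period larger than one "are always bounded, that is, they have their virtual center at a finite parameter value".
- Chen and Keen [CK1, Theorem B] proved that, in dynamically natural slices of generalized Nevanlinna functions, every virtual cycle parameter lies on the boundary of a shell component.
- Astorg, Benini and Fagella [ABF1, Theorem B] extended this to all natural families of finite type. They obtain a curve, ending at the parameter, along which a multiplier tends to $0$. A family is *natural* if $f_\lambda=\phi_\lambda f\psi_\lambda^{-1}$ with quasiconformal $\phi_\lambda,\psi_\lambda$ depending holomorphically on $\lambda$.
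- Chen, Jiang and Keen [CJK2] proved transversality at virtual centers of dynamically natural slices.

As far as I know, the existence of a finite virtual center for every component of period at least two, and the number of components there, were known only in explicit families. These include $\lambda\tan z$ [KK], $\lambda\tan^pz^q$ [CK1], and maps with two asymptotic values and an attracting fixed point [CJK1, ABF2].

### Existence of virtual centers

Let $\mathcal G$ be the class of maps $f=P\circ g\circ Q$, where $P$ is a nonconstant rational function, $Q$ is a nonconstant polynomial, and the Schwarzian derivative $S_g$ is a nonzero polynomial. Polynomial $P$ gives the generalized Nevanlinna functions of [CK1]. By Nevanlinna's theorem [N], $f$ has finitely many singular values and
$$N=(\deg S_g+2)\deg Q$$
logarithmic tracts.

Let $f$ have a shell cycle with multiplier $e^{-\tau_0}$. Let $\nu$ be the invariant Beltrami differential that equals $(\zeta/\bar\zeta)\,d\bar\zeta/d\zeta$ in a linearizing coordinate and vanishes off the basin. For $\tau\in\mathbb H$, let $H_\tau$ be a quasiconformal homeomorphism of $\mathbb C$ with coefficient $\frac{\tau-\tau_0}{\tau+\bar\tau_0}\nu$. Then $H_\tau fH_\tau^{-1}$ has a shell cycle with multiplier $e^{-\tau}$. Along the *internal ray* $\tau=t+i\operatorname{Im}\tau_0$ we write $H_t$ and $f_t=H_tfH_t^{-1}$.

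A path of maps *converges without degeneration* if it has the form $\phi_tf\psi_t^{-1}$, where $\phi_t,\psi_t$ are quasiconformal homeomorphisms of $\mathbb C$ depending continuously on $t\in[t_1,\infty]$, including $t=\infty$.

**Theorem 1.** *Let $f\in\mathcal G$ have a shell cycle of period $n\ge2$ attracting $v$. Suppose that ∞ is not an asymptotic value, and that every finite singular value other than $v$ has an orbit bounded in $\mathbb C$. Then, suitably normalized, $f_t$ converges without degeneration to a map $f_\infty$. The point $v_\infty=\lim H_t(v)$ satisfies $f_\infty^{n-1}(v_\infty)=\infty$, and the attracting cycle converges to $v_\infty,f_\infty(v_\infty),\dots,\infty$.*

The conclusion fails for $n=1$ and for entire maps [FK, Theorem D]. It can also fail when another singular value is a pole [CK2, Theorem D].

### The local count

Let $f_\lambda$, for $\lambda$ near $0\in\mathbb C$, be any holomorphic family of transcendental meromorphic maps, and let $v(\lambda)\in\mathbb C$ be holomorphic. A *moving tract* over $v$ is a holomorphic family of univalent maps $\Phi_\lambda:\mathbb H\to\mathbb C$ with
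$$f_\lambda(\Phi_\lambda(w))=v(\lambda)+re^{-w}$$
for some $r>0$. In a natural family of finite type, every tract over $v$ moves: lift $\phi_\lambda^{-1}(v(\lambda)+re^{-w})$ by $f$ and apply $\psi_\lambda$.

Suppose that $G(\lambda)=f_\lambda^{n-1}(v(\lambda))$ has a pole of order $m$ at $0$. Call the virtual cycle *regular* if, for some $d\ge1$ and some holomorphic $h$,
$$1/f_\lambda^{n-1}(v(\lambda)+r\zeta)=h(\lambda,\zeta)^d,\qquad h_\zeta(0,0)\ne0 .$$
This holds if the orbit of $v(0)$ meets no critical point before the pole and that pole keeps its multiplicity $d$.

**Theorem 2.** *Fix a regular virtual cycle and a moving tract. For some $R$ there are $m$ injective holomorphic maps $(\lambda_j,w_j)$ on $\Sigma=\{\tau\in\mathbb H:|\tau|>R\}$, with disjoint images, such that:*

*(a) The point $\Phi_{\lambda_j(\tau)}(w_j(\tau))$ has exact period $n$ under $f_{\lambda_j(\tau)}$ and multiplier $e^{-\tau}$.*

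*(b) As $\tau\to\infty$ in $\Sigma$, tangentially or not,*
$$\lambda_j\to0,\qquad \operatorname{Re}w_j\to\infty,\qquad w_j/\tau\to1,\qquad G(\lambda_j)/\Phi_0(w_j)\to1 .$$

*(c) If $|\lambda|$ is small, $\operatorname{Re}w$ is large, and $\Phi_\lambda(w)$ is an attracting fixed point of $f_\lambda^n$, then $(\lambda,w)$ lies in one of these images.*

Nothing is assumed about the shape of the tract. We call the maps $\lambda_j$ *petals*.

### The classification

A *complete slice* is a family in $\mathcal G$ over a Riemann surface $\Lambda$, locally natural with $\phi_\lambda,\psi_\lambda$ fixing ∞, with a marked asymptotic value $v(\lambda)$ and the following properties.

- **(S1)** ∞ is not an asymptotic value. The value $v(\lambda)$ is not critical and is not a prepole on any open set. Every other finite singular value is always attracted to an attracting or parabolic cycle of constant multiplier.
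- **(S2)** If $\lambda_0$ lies in a shell component, the $H_\tau$ can be normalized continuously so that $H_\tau f_{\lambda_0}H_\tau^{-1}=f_{\lambda(\tau)}$, where $\lambda(\tau)$ is continuous and $\lambda(\tau_0)=\lambda_0$.
- **(S3)** If $\lambda(t)$ is a path, $B_t$ is a path of affine maps, and $B_tf_{\lambda(t)}B_t^{-1}$ converges without degeneration, then $\lambda(t)$ converges in $\Lambda$ and $B_t$ converges in the affine group.

Conditions (S1) and (S2) correspond to the axioms of [CK1] with one free singular value. Condition (S3) says that no nondegenerate map has been deleted. Some such condition is needed, since otherwise one could delete a virtual center.

**Theorem 3.** *Let $\Lambda$ be a complete slice with $J$ tracts over $v$, and let $n\ge2$.*

1. *Every shell component $\Omega$ of period $n$ has a conformal parametrization $\lambda:\mathbb H\to\Omega$ with multiplier $e^{-\tau}$. As $\tau\to\infty$ in $\mathbb H$, $\lambda(\tau)$ converges to a virtual cycle parameter $\lambda^*\in\Lambda$ of order $n$.*
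2. *Every virtual cycle parameter $\lambda^*$ of order $n$ arises in this way from exactly $mJ$ components, where $m$ is the order of the pole of $G$ at $\lambda^*$.*
3. *In a local coordinate, $\lambda(\tau)-\lambda^*=c\,\tau^{-2/(mN)}(1+o(1))$ with $c\neq0$. Thus this end of $\Omega$ is asymptotic to a sector of angle $2\pi/(mN)$.*

Where the transversality theorem of [CJK2] applies, $m=d$. We do not use it.

**Scope.** Theorem 3 shows that $\Omega$ is relatively compact after removing the image of a bounded half-disc. I do not prove compactness along the remaining bounded arc of indifferent multipliers. So the virtual center form of the Fagella–Keen conjecture is established for complete slices in $\mathcal G$, but boundedness of all of $\Omega$ is not claimed. Slices with several free singular values tied by a relation are covered only by Theorem 2.

**Methods.** Push-forwards of quadratic differentials come from Thurston's theory [DH]. Their use with double poles along a cycle is due to Epstein [E] and Levin [L]. Koebe estimates in logarithmic coordinates go back to Eremenko and Lyubich [EL].

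Besides Koebe's theorems, we use these standard facts [Le, GL, EL].

- **(T1)** A univalent function satisfies $|S|\le6(1-|u|^2)^{-2}$ on $\mathbb D$ and $|S|\le\frac32(\operatorname{Re}w)^{-2}$ on $\mathbb H$. On any simply connected hyperbolic domain, $|S|^{1/2}|dz|$ is at most an absolute constant times the hyperbolic metric.
- **(T2)** A $K$-quasiconformal homeomorphism between such domains takes hyperbolic distance $s$ to at most $CK(s+1)$.
- **(T3)** On the Teichmüller space of a sphere with a finite marked set, the distance $\frac12\log K$ has infinitesimal norm $\sup_q|\int q\beta|/\|q\|$ at a Beltrami differential $\beta$. Here $\|q\|=\int|q|$, and $q$ runs over integrable rational quadratic differentials with poles in the marked set. For four points this is a constant multiple of the hyperbolic metric on cross-ratios.
- **(T4)** If $\phi$ is $K$-quasiconformal and isotopic to $H_t$ relative to a finite set $F$ containing the singular values of $f$, then $\phi f=f_t\psi$ for a $K$-quasiconformal $\psi$ that equals $H_t$ on $f^{-1}(F)\cup\{\infty\}$.

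## 2. The Schwarzian metric

For $f=P\circ g\circ Q$, put $\Pi=(S_g\circ Q)\,Q'^2$. This is a polynomial of degree $N-2$. Let $\operatorname{dist}_\Pi$ be the path distance of $|\Pi|^{1/2}|dz|$, and let
$$\omega(\rho)=\rho\max_{|z|\le\rho}|\Pi(z)|^{1/2}.$$
The function $\omega$ is increasing, and the maximum principle at ∞ gives
$$\omega(s\rho)\le s^{N/2}\omega(\rho)\qquad(s\ge1).\tag{1}$$

**Lemma 4.** *We have $\omega(|z|)\le C\operatorname{dist}_\Pi(0,z)$, where $C$ depends only on $N$.*

*Proof.* By scaling, assume $|z|=1$. Let $z_i$ be the zeros of $\Pi$. The set of $s\in[0,1]$ with $|s-|z_i||\ge1/(4N)$ for all $i$ has measure at least $1/2$. On the corresponding circles $|u|=s$ we have $|u-z_i|\ge(1+|z_i|)/(1+8N)$, and hence $|\Pi(u)|^{1/2}\ge c\,\omega(1)$. Every path from $0$ to $z$ crosses all these circles. ∎

**Lemma 5.** *Let $\iota:\mathbb D\to\mathbb C$ and $\Psi:\mathbb H\to\mathbb C$ be univalent, with $f(\Psi(w))=\iota(e^{-w})$. Suppose $\iota(\mathbb D\setminus\{0\})$ contains no singular value. Then for some integer $1\le p\le\deg P$,*
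$$\Big|\Pi(\Psi)\Psi'^2+\frac1{2p^2}\Big|\le\frac3{(\operatorname{Re}w)^2}.$$

*Proof.* Every critical value of $P$ is singular for $f$, because any value omitted by $g\circ Q$ is asymptotic. Hence $gQ\Psi(w)=\tilde\iota(e^{-w/p})$, where $\tilde\iota$ is univalent on $\mathbb D$ and $P\tilde\iota(u)=\iota(u^p)$.

The map $Q\Psi$ is univalent. Indeed, if $Q\Psi(w)=Q\Psi(w')$, then $w'-w\in2\pi ip\mathbb Z$. Since $g$ is locally injective, $w'-w$ is a period of $Q\Psi$. Since $Q\Psi$ is finite-to-one, $w'=w$.

Taking Schwarzian derivatives gives
$$\Pi(\Psi)\Psi'^2+S_{Q\Psi}=-\frac1{2p^2}+p^{-2}e^{-2w/p}S_{\tilde\iota}(e^{-w/p}).$$
By (T1), both $S_{Q\Psi}$ and the last term have modulus at most $\frac32(\operatorname{Re}w)^{-2}$. ∎

In particular,
$$|\Pi(\Psi)|^{1/2}|\Psi'|\le1+2/\operatorname{Re}w.\tag{2}$$
If $\Psi$ omits $0$, Lemma 5 and Koebe's theorem also give
$$\omega(|\Psi|)\ge c\,|\Psi/\Psi'|\ge\tfrac c4\operatorname{Re}w\qquad(\operatorname{Re}w\ge x_0),\tag{3}$$
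where $c$ and $x_0$ depend only on $\deg P$.

**Lemma 6.** *Fix $f\in\mathcal G$ and a bounded set $B\subset\mathbb C$. Suppose $\tilde f=\phi f\psi^{-1}$ is meromorphic, where $\phi,\psi$ are $K$-quasiconformal and fix ∞. Then $\tilde f=\tilde P\tilde g\tilde Q\in\mathcal G$ with the same degrees, and*
$$\operatorname{dist}_{\tilde\Pi}(\psi(z),\psi(z'))\le C(f,B)\,K\qquad(z,z'\in B).$$

*Proof.* As in [CK1, Proposition A], pull back the complex structure through the three factors. This gives holomorphic maps
$$\tilde P=\phi P\chi_1^{-1},\qquad \tilde g=\chi_1g\chi_2^{-1},\qquad\tilde Q=\chi_2Q\psi^{-1},$$
with $\chi_1,\chi_2$ quasiconformal and $\chi_2(\infty)=\infty$. The map $\tilde g$ has no critical points and the same finite number of tracts as $g$. By Nevanlinna's theorem, $S_{\tilde g}$ is a polynomial of the same degree as $S_g$.

Cover a closed disc containing $B$ by finitely many discs $\frac12\Delta_i$, chosen so that $Q(\Delta_i)$ lies in a disc on which $g$ is injective. By (T1) for $\tilde g$ and Schwarz's lemma for $\tilde Q$, the metric $|\tilde\Pi|^{1/2}|dz|$ is at most a constant times the hyperbolic metric of $\psi(\Delta_i)$. By (T2), each $\psi(\frac12\Delta_i)$ has $\tilde\Pi$-diameter $O(K)$. Add these bounds. ∎

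## 3. A residue formula

Let $f\in\mathcal G$ have a shell cycle $a_1,\dots,a_n$ with multiplier $\mu$, and put $t=\log(1/|\mu|)$. Let $Y$ be the complement of the basin in $\widehat{\mathbb C}$. Let $A_j\ni a_j$ be the components of the immediate basin, with $v\in A_1$, and put $v_i=f^{i-1}(v)$ for $i\ge1$. In this section $o(1)$ refers to $t\to\infty$ and is uniform in all other data.

By [FK, Theorem A], the $A_j$ are simply connected, $f:A_j\to A_{j+1}$ is conformal for $j<n$, and $f:A_n\to A_1\setminus\{v\}$ is a universal covering. Choose conformal maps $\iota:(\mathbb D,0)\to(A_1,v)$ and $\Psi_j:\mathbb H\to A_j$ with
$$f\Psi_j=\Psi_{j+1}\quad(j<n),\qquad f\Psi_n(w)=\iota(e^{-w}).$$
In each coordinate $\Psi_j$, the map $f^n$ becomes $E(w)=M(e^{-w})$, where $M=\Psi_1^{-1}\iota:\mathbb D\to\mathbb H$ is Möbius.

Let $a$ be the attracting fixed point of $E$, and let $\xi=\operatorname{Re}a$. Since $M$ is a hyperbolic isometry, $|\mu|=\xi/\sinh\xi$, so $\xi\sim t$. The hyperbolic distance from $a=M(e^{-a})$ to $M(0)$ is therefore $o(1)$. By Schwarz's lemma,
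$$\sup_{k\ge0}\operatorname{dist}_{A_j}(v_{j+kn},a_j)=o(1)\qquad(1\le j\le n).\tag{4}$$

Let $\kappa$ linearize $E$ at $a$. Differentiating $\kappa\circ E=\mu\kappa$ twice, and using $|M''/M'|\le2/(1-|u|)$, gives
$$\frac{\kappa''}{\kappa'}(a)=\frac1{1-\mu}\,\frac{E''}{E'}(a)=-1+o(1).\tag{5}$$
Continue $\kappa^{-1}$ by lifting through the covering $E:\mathbb H\to\mathbb H\setminus\{M(0)\}$. By Liouville's theorem this process must stop, and it stops only on meeting $M(0)$. So we can scale $\kappa$ so that $\kappa^{-1}$ is univalent on $|\zeta|<1/|\mu|$ and $\kappa^{-1}(1)=M(0)$.

For an integrable rational quadratic differential $q$, put
$$\Theta=\sum_\gamma\gamma^*q,\qquad\Theta^+=\sum_\gamma|\gamma^*q|,$$
where $\gamma$ runs over the local inverse branches of all $f^k$, $k\ge0$. Call a set *wandering* if every orbit visits it at most once. The iterated preimages of such a set are disjoint, so
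$$\int_O\Theta^+\le\|q\|\qquad\text{for every measurable wandering set }O.\tag{6}$$

**Lemma 7.** *Let $1\le j\le n$, and let the poles of $q$ lie in $Y\cup\{v_1,\dots,v_j\}$. Put $\alpha(q)=\frac1{2\pi t}\int q\nu$. Then $\Theta$ is holomorphic on $A_j\setminus\{a_j\}$. If $\sigma:\mathbb H\to\mathbb C$ is univalent and $\Theta=\theta(y)\,dy^2$ in the coordinate $y=\sigma\circ\Psi_j^{-1}$, then*
$$|\operatorname{Res}_{\sigma(a)}\theta|=(1+o(1))\,\frac{|\alpha(q)|}{|\sigma'(a)|}.\tag{7}$$

*Proof.* Every point of the basin outside the cycle has a wandering neighborhood. By (6), the series converges there in $L^1_{\rm loc}$. Thus $\Theta$ is meromorphic on the basin minus the cycle, with at most simple poles, all at points $v_i$.

Let $D\subset A_j$ be the linearizing disc $|\zeta|<1/|\mu|$, and let $D'=f^n(D)=\{|\zeta|<1\}$. The disc $D'$ contains none of $v_1,\dots,v_{j+n-1}$. So the terms of $\Theta$ with $k<n$ have a holomorphic sum on $D'$, and all branches $\gamma$ of $f^{-n}$ are univalent on $D'$.

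The remaining terms add up to $\sum\gamma^*\Theta$, summed over these branches. One branch is $\zeta\mapsto\zeta/\mu$, with image $D$. The other images make up $f^{-n}(D')\setminus D$. This set is wandering and contains no $v_i$ or $a_i$. By (6), these other branches contribute a holomorphic differential on $D'$.

Write $\Theta=\vartheta(\zeta)\,d\zeta^2/\zeta^2$ on $D$. We have shown that
$$\vartheta(\zeta)-\vartheta(\zeta/\mu)=\sum_{i\ge2}b_i\zeta^i\qquad(|\zeta|<1).$$
The series $\vartheta_0=\sum_{i\ge2}b_i\zeta^i/(1-\mu^{-i})$ converges on $D$ and solves the same equation. Hence $\vartheta-\vartheta_0$ descends to a meromorphic function on the torus $\mathbb C^*/\mu^{\mathbb Z}$. It has at most one pole, and that pole is simple. It is therefore a constant $\alpha$. Since all the $v_i$ in $A_j$ lie in $D$, this proves the first assertion.

The annulus $O_s=\{|\mu|s<|\zeta|\le s\}$ is wandering, so
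$$\int_{\bigcup_kf^{-k}(O_s)}q\nu=\int_{O_s}\Theta\nu=\int_{O_s}\frac{\vartheta\,dA}{|\zeta|^2}=2\pi t\alpha .$$
Almost every orbit in the basin visits $O_s$ for all small $s$. Dominated convergence as $s\to0$ gives $\alpha=\alpha(q)$.

Thus $\Theta$ has the same principal part as $\alpha\,(d\zeta/\zeta)^2$. Its residue in the coordinate $y$ is
$$\alpha\,\frac{\zeta_{yy}}{\zeta_y}=\frac{\alpha}{\sigma'(a)}\Big(\frac{\kappa''}{\kappa'}(a)-\frac{\sigma''}{\sigma'}(a)\Big).$$
Now use (5) and Bieberbach's bound $|\sigma''(a)/\sigma'(a)|\le4/\xi$. ∎

Along the internal ray, $H_{t'}H_t^{-1}$ has coefficient $\frac{t'-t}{t'+t}\nu$, where $\nu$ now refers to $f_t$. By (T3), the Teichmüller speed of the ray relative to a finite set $F$ is
$$\sup_q\ \pi|\alpha(q)|/\|q\|,\tag{8}$$
where $q$ has its poles in $H_t(F)$.

The dilatation of $H_t$ grows like $t$. The next lemma improves this exponent.

**Lemma 8.** *There are $K$-quasiconformal maps $\phi,\psi$ with $K=O(t^{2/3})$ and $\phi f=f_t\psi$, both equal to $H_t$ on $Y\cup\{v_1,\dots,v_{n-1}\}$.*

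*Proof.* Apply Lemma 7 to $f_t$, with $j=n$ and $\sigma(w)=(w-a)/(w+\bar a)$. Here $|\sigma'(a)|=1/(2\xi)$. The disc $|y|<9/10$ lies in $\operatorname{Re}w>\xi/19$, so for large $t$ the map $E$ sends it into $|y|<1/10$. Hence the annulus $1/10<|y|<9/10$ is wandering. By (6), Cauchy's formula and (7),
$$\|q\|\ge\tfrac45\cdot2\pi|\operatorname{Res}\theta|=\big(\tfrac{16\pi}5+o(1)\big)\,t\,|\alpha(q)|.$$
So the speed (8) is at most $1/(3t)$ for large $t$, uniformly over finite sets $F\subset Y\cup\{v_1,\dots,v_n\}$.

Integrating gives a map $\phi$ isotopic to $H_t$ relative to $F$, with $K\le Ct^{2/3}$ and $C$ independent of $F$. Take $F$ to contain the singular values, ∞ and $v_1,\dots,v_n$, and let $\psi$ be given by (T4).

Finally, let $F$ increase to a dense subset of $Y\cup\{v_1,\dots,v_n\}$ and pass to a limit, using compactness of normalized $K$-quasiconformal maps. Since $f$ is open, the preimage of a dense subset of $Y$ is dense in $Y\setminus\{\infty\}$. So both limit maps equal $H_t$ on $Y$. ∎

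## 4. Proof of Theorem 1

Let $Z$ be the closure of the orbits of the finite singular values other than $v$, together with a repelling cycle of period at least two. Then $Z\subset Y\cap\mathbb C$ is compact and forward invariant. We may assume $0,1\in Z$. Put $X=Z\cup\{v_1,\dots,v_{n-1}\}$. Since $n\ge2$, this set contains all finite singular values.

**Claim.** *Let $x_1,x_2,x_3\in H_t(X)$ be distinct, and let $q=dz^2/\prod_i(z-x_i)$. For large $t$,*
$$|\alpha(q)|\le Ct^{-1-\eta}\|q\|,\qquad\eta=\frac1{3N\deg P\deg Q}.\tag{9}$$

The claim is invariant under affine conjugation. Normalize so that $H_t(0)=0$ and $\max_X|H_t|=1$. In Steps 1–4, the symbols $A_j,a_j,v_i,\iota,M,\Psi_j,\Theta$ refer to $f_t$. Take $\phi,\psi,K$ from Lemma 8, and define $\Pi$ and $\omega$ using the factorization of $f_t$ from Lemma 6. Constants are independent of $t$ and $q$.

**Step 1: two scales.** Since $\psi=H_t$ on $X$, Lemmas 4 and 6 bound $\omega(1)$. Inequality (3) applies to $\Psi_n$ at $a$. We obtain
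$$\omega(1)\le Ct^{2/3},\qquad\omega(|a_n|)\ge ct.\tag{10}$$

**Step 2: a wandering disc at an intermediate scale.** Let $A'$ be the image under $\psi$ of the $n$-th immediate basin component of the original map $f$. Let $z_0$ be the periodic point of $f$ in that component.

By Lemma 8, $A'$ is a component of the basin of $f_t$, and $\phi$ maps the first immediate basin component of $f$ onto $A_1$. So $f_t:A'\to A_1\setminus\{v_1\}$ is a universal covering. Choose a conformal map $\Psi:\mathbb H\to A'$ with $f_t\Psi(w)=\iota(e^{-w})$. It omits $0$. Write $\psi(z_0)=\Psi(w_0)$.

Lemma 6 gives $\operatorname{dist}_\Pi(0,\Psi(w_0))\le CK$. Hence $\operatorname{Re}w_0\le CK$, by Lemma 4 and (3). By (T2), the point $\iota(e^{-w_0})=\phi(f(z_0))$ is at hyperbolic distance at most $CK$ from $v_1$ in $A_1$. Hence $\operatorname{Re}w_0\ge e^{-CK}$.

Put
$$s=t^{5/6},\qquad w_1=s+i\operatorname{Im}w_0,\qquad z_1=\Psi(w_1),\qquad\rho=|z_1|.$$
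Integrating (2) from $w_0$ to $w_1$ gives $\operatorname{dist}_\Pi(0,z_1)\le Cs$. Lemma 4 and (3) now yield
$$cs\le\omega(\rho)\le Cs,\qquad s|\Psi'(w_1)|\ge c\rho .$$
Comparing with (10) and using (1), we get
$$\rho\ge ct^{1/(3N)},\qquad|a_n|/\rho\ge ct^{1/(3N)}.\tag{11}$$

By Koebe's theorem, the set $O=\Psi(\{s/2<\operatorname{Re}w<3s/2\})$ contains a disc of radius $c\rho$ about $z_1$.

This set is wandering. In the coordinate $\iota$, the map $f_t^n$ is $u\mapsto e^{-M(u)}$. On the disc $|u|<e^{-s/2}$ we have $\operatorname{Re}M(u)\sim t$, so this disc is mapped into $|u|<e^{-3s/2}$. The annulus between these two radii is therefore wandering, and it equals $f_t(O)$.

**Step 3: a bound on a circle.** Let $\mathcal P=H_t(Z)\cup\overline{\{v_i:i\ge1\}}$. It is forward invariant and contains the $x_i$ and all finite singular values.

On a disc $\Delta\subset\mathbb C\setminus\mathcal P$, every inverse branch $\gamma$ of every iterate is univalent and omits $x_1,x_2,x_3,\infty$. By Koebe's distortion theorem, $|\gamma'|$ and $|\gamma-x_i|$ vary by at most an absolute factor on $\frac12\Delta$. The same is then true of $|\gamma^*q|$. Thus $\Theta^+$ satisfies a Harnack inequality with an absolute constant on such discs.

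The $A_j$ omit $0$. So (4) and Koebe's theorem give
$$\mathcal P\setminus A_n\subset\{|z|\le2\},\qquad\mathcal P\cap A_n\subset\{|z|>|a_n|/2\}.$$
By (11), the annulus $\rho/2\le|z|\le2\rho$ misses $\mathcal P$. Apply (6) to the wandering disc of Step 2, and then the Harnack inequality along a bounded chain of discs. This gives
$$\Theta^+\le C\|q\|\,|dz/z|^2\qquad\text{on }|z|=\rho.\tag{12}$$

**Step 4: the residue near the pole.** Let $V$ be the component of $f_t^{-1}(\{|z|>3\}\cup\{\infty\})$ containing $a_{n-1}$. There is no singular value in $3<|z|<\infty$, and ∞ is not an asymptotic value. So $V$ is a disc with a coordinate $y$ in which $f_t=y^{-d}$, where $d\le\deg P\deg Q$.

By definition, $\Theta^+\le f_t^*\Theta^+$. Hence (12) gives
$$\Theta^+\le C\|q\|\,|dy/y|^2\qquad\text{on }|y|=\rho^{-1/d}.$$
The set $V\cap\mathcal P$ is countable and lies in $A_{n-1}$. By the Harnack inequality, the series for $\Theta$ converges locally uniformly on the connected set $V\setminus\mathcal P$. By Lemma 7 with $j=n-1$, the only singularity of $\Theta$ in $V$ is $a_{n-1}$. This point lies inside the circle $|y|=\rho^{-1/d}$, so
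$$|\operatorname{Res}\theta|\le C\|q\|\rho^{1/d}.$$

Near $a_{n-1}$ we have $y=\sigma\circ\Psi_{n-1}^{-1}$, where $\sigma$ is a branch of $\Psi_n^{-1/d}$. This function is univalent on $\mathbb H$ and omits $0$. Hence $|\sigma'(a)|\le4|a_n|^{-1/d}/\xi$. By (7),
$$|\alpha(q)|\le\frac Ct\Big(\frac\rho{|a_n|}\Big)^{1/d}\|q\|.$$
Together with (11), this proves the claim.

**Step 5: convergence.** Now normalize $H_t$ to fix $0$ and $1$. By (8), (9) and (T3), the cross-ratio of ∞ and any three points of $H_t(X)$ traces a path of finite hyperbolic length in $\mathbb C\setminus\{0,1\}$. So $H_t(x)$ has a finite limit for each $x\in X$, and distinct points have distinct limits.

Let $F$ consist of the singular values of $f$ and the points $0,1,f(0),f(1),v_1,\dots,v_{n-1},\infty$. For $x\in F\setminus\{\infty\}$, choose a smooth bump function $\beta_x$ equal to $1$ near $\lim H_t(x)$, with these functions having disjoint supports. For $t_1$ large and $t\in[t_1,\infty]$, the map
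$$\chi_t(z)=z+\sum_x\big(H_t(x)-H_{t_1}(x)\big)\beta_x(z)$$
is a diffeomorphism that is $C^1$-close to the identity.

Put $\phi_t=\chi_tH_{t_1}$. For finite $t$, it is isotopic to $H_t$ relative to $F$, through the maps $\phi_t\phi_{t'}^{-1}H_{t'}$ with $t_1\le t'\le t$. By (T4), $f_t=\phi_tf\psi_t^{-1}$, where $\psi_t$ fixes $0,1,\infty$.

The Beltrami coefficient of $\psi_t$ is the pullback by $f$ of that of $\phi_t$. Its modulus is uniformly bounded away from $1$, and at almost every point it is continuous in $t\in[t_1,\infty]$. So $\psi_t$ extends continuously to $t=\infty$, and $f_t$ converges without degeneration.

The points $H_t(v_1),\dots,H_t(v_{n-1})$ have finite limits, while $H_t(v_n)\to\infty$ by (4) and (11). Hence $f_\infty^{n-1}(v_\infty)=\infty$. By (4), the points of the cycle have the same limits. ∎

## 5. Proof of Theorem 2

Decreasing $r$ only translates $w$. Conjugate affinely so that $f_0\ne v(0)$ on $\overline{\mathbb D}$. For small $r$ and $\delta$, we then have $|\Phi_\lambda|>1$ and $h_\zeta\neq0$ whenever $|\lambda|<2\delta$ and $|\zeta|\le1$. Change the parameter so that $h(\lambda,0)=\lambda^k$. Then $m=kd$.

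Write
$$\Phi_\lambda(w)=e^{dL(\lambda,w)},\qquad U=e^{-L},\qquad w=x+iy,\qquad\ell(w)=\operatorname{Re}L(0,w).$$
The set $\Phi_0(\mathbb H)$ is a logarithmic tract, so its closure contains no preimage of $v(0)$. It follows that $\ell\to\infty$ as $w\to\infty$ with $x\ge1$.

For $|\lambda|\le\delta$ and $x\ge8$ we have
$$|L_w|\le4/x,\qquad|U_{ww}/U_w|\le4/x,\tag{13}$$
$$\operatorname{Re}L\asymp\ell,\qquad|L_\lambda|\le C\ell,\qquad|\partial_\lambda\log L_w|\le C\log(1/|L_w|).\tag{14}$$
Here (13) holds because $U$ is univalent in $w$ and omits $0$. The bounds (14) are the Harnack and Schwarz–Pick inequalities in $\lambda$, applied to $L$ and $-\log L_w$, which have positive real part.

The point $\Phi_\lambda(w)$ is fixed by $f_\lambda^n$ exactly when
$$h(\lambda,e^{-w})^d=U(\lambda,w)^d.\tag{15}$$
Its multiplier is then
$$\mu=\frac{e^{-w}h_\zeta}{h\,L_w}.\tag{16}$$

**Step 1: solving (15).** Let $W=\{x\ge\ell+C_0,\ x+|y|\ge R_0\}$. We choose $C_0\ge8$ large first, and then $R_0$ large. Consider
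$$\lambda=e^{2\pi ij/m}e^{-L(0,w)/k}(1+\epsilon),\qquad|\epsilon|\le\frac1{2m},\quad j=1,\dots,m.$$
These are $m$ disjoint discs. Since $h=\lambda^k+O(e^{-x})$, (14) gives, for $w\in W$,
$$h^d/U^d=(1+\epsilon)^m\big(1+O(e^{\ell-x}+\ell e^{-\ell/k})\big).$$
By Rouché's theorem, (15) has exactly one solution $\lambda(w)$ in each disc. It is holomorphic in $w$, and $\epsilon=O(e^{\ell-x}+\ell e^{-\ell/k})$. Fix $j$. By (13) and (16),
$$|\mu|\ge c\,x\,e^{\ell-x}.\tag{17}$$

**Step 2: the logarithm of the multiplier.** Along the solution, $h/U$ is a constant root of unity. So $\mu=e^{-\tau}$, where
$$\tau(w)=w+\log U_w-\log h_\zeta+\text{const}.$$
Let $W^+=\{w\in\operatorname{int}W:\operatorname{Re}\tau>0\}$. Differentiating (15) gives
$$(h_\lambda/h+L_\lambda)\lambda'=(\mu-1)L_w .$$
Since $\lambda(h_\lambda/h+L_\lambda)$ is close to $k$, we get $|\lambda'|\le C|\lambda||L_w|$ on $W^+$. Then (13) and (14) give
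$$|\tau'-1|\le\frac Cx+C|\lambda||L_w|\Big(\ell+\log\frac1{|L_w|}\Big).$$
The right side tends to $0$ as $w\to\infty$ in $W^+$, because $x\to\infty$ and $|\lambda|\asymp e^{-\ell/k}$. We may therefore assume that $|1/\tau'-1|\le1/10$ on $W^+$.

**Step 3: $\tau$ is injective on $W^+$.** In the sector $|y|\le x$, integration of (13) shows that $L$ and $\log U_w$ are $O(\log x)$. So for large $R_1$, the convex set $\Gamma=\{|y|\le x,\ x\ge R_1\}$ lies in $W^+$. Since $\operatorname{Re}\tau'>0$, the map $\tau$ is injective on $\Gamma$.

Consider the flow $\dot w=1/\tau'$. Along it,
$$\dot\tau=1,\qquad\dot x\ge0.9,\qquad|\dot y|\le0.1,\qquad|\dot\ell|\le0.55.$$
Thus $W^+$ is forward invariant, and every trajectory eventually stays in $\Gamma$. Two points with the same value of $\tau$ flow to the same point of $\Gamma$, so they are equal.

**Step 4: the image of $\tau$.** By (17), the closure of $W^+$ misses the curve $x=\ell+C_0$. Take $R$ larger than the maximum of $|\tau|$ on the compact set $W\cap\{x+|y|=R_0\}$. Then $\tau(\partial W^+)$ misses $\Sigma$.

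The image $\tau(W^+)$ meets $\Sigma$. Since $|1/\tau'|\le2$, every rectifiable path in $\Sigma$ starting in this image lifts to $W^+$. So $\tau$ has an inverse $w_j$ on $\Sigma$. Put $\lambda_j=\lambda\circ w_j$.

In $W^+$, we have $w\to\infty$ if and only if $\tau\to\infty$. Indeed, $\tau$ is bounded on bounded sets. Conversely, suppose $\tau$ is bounded on a subset of $W^+$. Flowing for time $R+1$ moves that subset a bounded distance, into the image under $w_j$ of a compact subset of $\Sigma$. So the subset is bounded.

Hence $\lambda_j\to0$, $\operatorname{Re}w_j\to\infty$ and $w_j'\to1$. Integration along rays gives $w_j/\tau\to1$. By (17), $\epsilon\to0$, so $G/\Phi_0=(1+\epsilon)^{-m}\to1$. This proves (b). For large $R$, exactly one of the $n$ successive points of the orbit is near ∞, so the period is exactly $n$. This proves (a).

**Step 5: there are no other cycles.** Suppose (15) holds with $|\lambda|\le\delta$, $|\mu|<1$ and $x$ large. By (13) and (16), $e^{-x}\le C|h|/x$. Hence $h=\lambda^k(1+O(1/x))$, and so
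$$|\lambda|^k\asymp e^{-\operatorname{Re}L}\le e^{-c\ell}.$$
By (14), $L(\lambda,w)-L(0,w)\to0$ as $x\to\infty$. Therefore $\lambda^m\Phi_0(w)\to1$ and $x-\ell\to\infty$. For large $x$, then, $\lambda$ is one of the solutions of Step 1, $w$ lies in the corresponding $W^+$, and $|\tau(w)|>R$. This proves (c). ∎

## 6. Proof of Theorem 3

**Petals lie in shell components.** At a virtual cycle parameter the virtual cycle is regular, since finite critical values are not prepoles and poles keep their multiplicities. Theorem 2 gives $mJ$ petals.

The cycle of a petal attracts a singular value. It cannot attract one other than $v$: that would persist on an open set on which the multiplier varies, contrary to (S1). So it is a shell cycle, and it is determined by $\lambda$. Its point near ∞ then determines the tract and $w$. Hence the $mJ$ maps $\lambda_j$ are themselves injective and have disjoint images.

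**A component contains at most one of these petals.** Let $\Omega$ be a shell component of period $n\ge2$, with multiplier map $\mu$. By (S2), through every point of $\Omega$ there is a continuous map $\lambda:\mathbb H\to\Omega$ with $\mu(\lambda(\tau))=e^{-\tau}$. So $\mu$ is locally biholomorphic, and these lifts are holomorphic and open.

Two lifts whose images meet agree up to a translation in $2\pi i\mathbb Z$. Since $\Omega$ is connected, $\lambda(\mathbb H)=\Omega$. Likewise, every petal in $\Omega$ is the restriction to $\Sigma$ of a translate of $\lambda$. Any two such restrictions have overlapping images, so $\Omega$ contains at most one of the $mJ$ disjoint petals.

**Every component contains a petal.** By Theorem 1 and (S3), an internal ray of $\Omega$ lands at a virtual cycle parameter $\lambda^*\in\Lambda$ of order $n$, and $a_1-v\to0$ along it.

By (4), the segment $[a_1,v]$ eventually lies in $A_1$. Its lift starting at $a_n$ tends to ∞, because $A_n$ contains no preimage of $v$. So $a_n=\Phi_\lambda(w)$ for one of the $J$ moving tracts, with $\operatorname{Re}w\to\infty$. By Theorem 2(c), $\Omega$ contains a petal at $\lambda^*$.

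Theorem 2(b) now gives $\lambda(\tau)\to\lambda^*$ as $\tau\to\infty$ in $\mathbb H$. If $\lambda$ were not injective, it would have a nonzero period in $2\pi i\mathbb Z$, contradicting the injectivity of the petal. This proves parts 1 and 2.

**The angle.** By Lemma 5, $\Pi(\Phi_0)\Phi_0'^2$ tends to a nonzero constant as $\operatorname{Re}w\to\infty$, uniformly in $\operatorname{Im}w$. Since $\deg\Pi=N-2$ and $\Phi_0\to\infty$, the derivative of $\Phi_0^{N/2}$ also tends to a nonzero constant. Integration along segments gives $\Phi_0(w)\sim c_1w^{2/N}$ as $\operatorname{Re}w\to\infty$.

By Theorem 2(b), $G(\lambda(\tau))\sim c_1\tau^{2/N}$. Since $G$ has a pole of order $m$ at $\lambda^*$, part 3 follows. ∎

**Examples.** Let $T\in\mathcal G$ have singular values in $\{0,1,\infty\}$ and satisfy $T(0)=T'(0)=0$. Suppose that $1$ is asymptotic but not critical, and that ∞ is not asymptotic. Then $\{\lambda T\}_{\lambda\in\mathbb C^*}$ is a complete slice with $v(\lambda)=\lambda$.

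- For (S1), small $\lambda$ are attracted to $0$, so no prepole relation holds identically.
- For (S2), normalize $H_\tau$ to fix $0$ and a pole. It is isotopic to a linear map relative to $\{0,\lambda_0,\infty\}$. The lift in (T4) is conformal and fixes two finite points, so it is the identity. Thus $\lambda(\tau)=H_\tau(\lambda_0)$.
- For (S3), the images under $B_t$ of $0$ and of a fixed pole have distinct finite limits, so $B_t$ converges. The two finite singular values have distinct limits, so $\lambda(t)$ converges in $\mathbb C^*$.

These slices include $\lambda\tan^pz^q$ with $p$ even. For every $r\ge2$, they also include $\lambda\,g(z)^r$, where $S_g=z^{r-2}$ and $g(0)=g''(0)=0$.
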